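\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Gr{{\sf Gr}}
\newcommand\C{\mathbb C}
\newcommand\bA{\mathbb A}
\newcommand\bZ{\mathbb Z}
\newcommand\bL{\mathbb L}
\newcommand\D{\mathbb D}
\renewcommand\O{\mathcal O}
\newcommand\sA{\mathcal A}
\newcommand\sC{\mathcal C}
\newcommand\sE{\mathcal E}
\newcommand\sF{\mathcal F}
\newcommand\sG{\mathcal G}
\newcommand\sK{\mathcal K}
\newcommand\sM{\mathcal M}
\newcommand\sN{\mathcal N}
\newcommand\sP{\mathcal P}
\newcommand\sT{\mathcal T}
\newcommand\sY{\mathcal Y}
\newcommand\tS{\widetilde S}
\newcommand\ul{{\underline\lambda}}
\newcommand\un{{\underline\nu}}
\newcommand\bi{\mathbf i}
\newcommand\pD{{}^p\!D}
\newcommand\gen{{\rm gen}}
\newcommand\reg{{\rm reg}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\End{End}
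\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Pic{Pic}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}

\title[Exotic t-structures beyond type A]{Exotic t-structures on convolution varieties beyond type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exotic and perversely exotic t-structures on every smooth convolution variety of the affine Grassmannian of a reductive group. They were previously available in type A. In simply laced types they lift the perverse coherent t-structure and are positive for an action of the affine braid groupoid. The main point is that a tilting object on one transversal slice determines a t-structure on the whole variety, whether or not the object itself extends.

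We also show that smoothness cannot be dropped. Outside types $A_1$, $A_2$ and $G_2$ there is a convolution of three Schubert varieties which has no tilting object even locally over the affine Grassmannian, and hence no t-structure of this kind.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group and $\Gr=G((z))/G[[z]]$ its affine Grassmannian. The $G[[z]]$-orbits $O_\mu\subset\Gr$ are indexed by dominant coweights, and within a connected component their dimensions have constant parity. The middle perversity therefore makes sense for coherent sheaves \cite{AB}. The resulting abelian category has finite length and is closed under convolution \cite{BFM}. It is known as the coherent Satake category \cite{CW}.

This paper is about lifting its t-structure to the varieties through which convolution is defined. These are products over the simple factors of $G$, so we assume that the root system is irreducible.

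\subsection{Convolution varieties}

Write $\Gr^\lambda$ for the closure of $O_\lambda$. A sequence $\ul=(\lambda_1,\dots,\lambda_n)$ of noncentral dominant coweights with sum $\lambda$ gives a convolution map
\[
m\colon X=\Gr^{\ul}=\Gr^{\lambda_1}\tilde\times\cdots\tilde\times\Gr^{\lambda_n}\longrightarrow Y=\Gr^\lambda .
\]
The variety $X$ is smooth exactly when every $\lambda_i$ is minuscule. Cautis and Koppensteiner \cite{CK} asked for natural t-structures on $X$, for arbitrary $G$ and $\ul$, which lift the perverse coherent t-structure on $Y$. Their main geometric result \cite[Theorem 8.6, Corollary 8.8]{CK} provides them when $G$ is of type A and $X$ is smooth. For their t-structures $m_*$ is t-exact and the generators of an affine braid group are right t-exact.

\smallskip
{\bf Example.} Let $G=SO_{2k}$ with $k\ge4$ and $\lambda_1=\lambda_2=(1,0,\dots,0)$. Then $X$ compactifies the cotangent bundle of a quadric of dimension $2k-2$, and $m$ contracts the zero section. This is one of the simplest new cases of our construction. On the other hand, let $G=SL_4$ and $\lambda_1=\lambda_2=\lambda_3=(1,0,0,-1)$. We will see that no such construction is possible on this singular variety of dimension $18$.

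\subsection{Earlier work}

The model for the subject is the Springer resolution, where Bezrukavnikov and Mirkovi\'c \cite{BM} defined exotic and perversely exotic t-structures by means of a tilting bundle. The construction of \cite{CK} uses categorical actions of quantum affine $\mathfrak{gl}_n$ instead. The lack of a braid group action is named there as the obstacle to going further.

The closest work to ours is by Dumanski and Krylov \cite{DK}. For $G$ a general linear group they obtain an equivariant relative tilting bundle on a smooth $X$ from a parabolic Springer resolution, and they identify the simple perversely exotic sheaves with a canonical basis. They leave other types open, and conjecture that there too the tilting bundle on a transversal slice extends to $X$.

On the slices themselves more is known. Kaledin \cite{Ka} constructed tilting bundles on all conical symplectic resolutions. Webster \cite{W1,W2} described them explicitly for simply laced slices, together with their wall-crossing functors. These results are the input to our existence theorem.

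\subsection{From slices to convolution varieties}

We do not extend the tilting bundle. We show that its translates under a connected group have, locally, the same direct summands (Theorem \ref{thm:inv}), which is enough to glue t-structures (Theorem \ref{thm:glue}). The outcome is Theorem \ref{thm:main}. For every $G$ and every smooth $X$ it gives the following.
\begin{enumerate}
\item For each perversity there is a t-structure on the derived category of $X$, equivariant for any connected subgroup of $G[[z]]\rtimes\C^\times$. Locally over $Y$ it is a perverse coherent t-structure on modules over a noncommutative resolution.
\item For the full group and the middle perversity the heart has finite length. Its simple objects form a basis of equivariant K-theory compatible with supports in $Y$.
\item In types A, D and E the functor $m_*$ is t-exact, and the t-structures are positive for an action of the affine braid groupoid.
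\end{enumerate}

\subsection{Singular convolution varieties}

One would most like to have such t-structures for all $\ul$. This is false. Theorem \ref{thm:no} shows that if $G$ is not of type $A_1$, $A_2$ or $G_2$, then some convolution of three Schubert varieties has no tilting object \'etale locally over $Y$. More generally, it has no t-structure induced from a perverse coherent one by a conservative functor of the form $m_*(\sP^\vee\otimes-)$ with $\sP$ perfect (Corollary \ref{cor:no}). The t-structures of \cite{BM,CK,DK} all arise from such functors.

The obstruction is Hochschild homology in degree $-1$. Its use against tilting objects goes back to Buchweitz and Hille \cite{BH}. We produce a nonzero class from a reflexive differential form which is not a K\"ahler form. The same discrepancy is responsible for large K-groups of toric varieties in \cite{CHWW}.

\subsection{Further remarks}

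Some questions remain open. In types B and C we prove (1) and (2) but not (3). There the t-exactness of $m_*$ would follow if the tilting bundle on the slice had a line bundle summand, and we do not know this. We do not prove the conjecture of \cite{DK} that a single equivariant tilting bundle exists on $X$. Finally, our negative result does not exclude t-structures on singular $X$ that are unrelated to tilting objects.

\section{Preliminaries}

We work over $\C$. All functors are derived. We write $D(X)$ for the bounded derived category of coherent sheaves and $D^\Gamma(X)$ for its equivariant version. For the purposes of descent these are regarded as stable $\infty$-categories.

\subsection{Tilting objects}

Until Section \ref{sec:smooth}, except in Section \ref{sec:slices}, $H$ is any connected affine algebraic group and $m\colon X\to Y$ is any projective $H$-equivariant morphism of varieties. Put $\sY=[Y/H]$. A \emph{chart} is an affine scheme $V$ of finite type with a smooth morphism to $\sY$, and morphisms of charts are taken over $\sY$. For example, affine open subsets of $Y$ are charts. We put $X_V=[X/H]\times_\sY V$.

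A perfect complex $\sE$ on $X_V$ is a \emph{generator} if $\RHom(\sE,-)$ is conservative on all quasi-coherent complexes. A generator is \emph{silting} if $\Ext^{i}(\sE,\sE)=0$ for $i>0$, and \emph{tilting} if this holds for $i\ne0$. If $\sE$ is tilting then so is $\sE^\vee$. Moreover, $A=\End(\sE)$ is a finite $\O(V)$-algebra and $\RHom(\sE,-)$ is an equivalence from $D(X_V)$ to the bounded derived category of finitely generated right $A$-modules \cite[Theorem 7.6]{HV}. In this way $\sE$ defines a t-structure on $D(X_V)$.

Let $f\colon V'\to V$ be any morphism of charts. Both are flat over $\sY$, so $X_{V'}$ is the derived base change of $X_V$. Hence
\begin{equation}\label{eq:bc}
\RHom(f^*\sE,f^*\sF)\cong\RHom(\sE,\sF)\otimes_{\O(V)}\O(V')
\end{equation}
for perfect $\sE$. If $f$ is flat and $\sE$ is tilting, it follows that $f^*\sE$ is tilting and that $f^*$ is t-exact for the associated t-structures.

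We call two perfect complexes $\sE_1,\sE_2$ on $X_V$ \emph{equivalent at} $v\in V$ if
\[
\Ext^{>0}(\sE_1,\sE_2)_v=0=\Ext^{>0}(\sE_2,\sE_1)_v,
\]
and \emph{equivalent} if this holds for all $v$.

\begin{Lemma}\label{lem:equiv}
\begin{enumerate}
\item Equivalence at $v$ is an open condition on $v$. For any morphism of charts $f\colon V'\to V$, the objects $\sE_1,\sE_2$ are equivalent at $f(v')$ if and only if $f^*\sE_1,f^*\sE_2$ are equivalent at $v'$.
\item Two tilting objects are equivalent if and only if each is a summand of a finite sum of copies of the other. The same holds at $v$ after localizing. In particular, for tilting objects equivalence at $v$ is transitive, and equivalent ones define the same t-structure.
\end{enumerate}
\end{Lemma}

\begin{proof}
The complexes $\RHom(\sE_i,\sE_j)$ are bounded with finitely generated cohomology. So (1) follows from \eqref{eq:bc} and Nakayama's lemma applied to the top cohomology. For (2), let $A=\End(\sE_1)$ and let $M$ be the perfect complex of $A$-modules corresponding to $\sE_2$. Equivalence says that $M$ and $\RHom_A(M,A)$ both lie in degrees $\le0$. This holds exactly when $M$ is a projective module in degree $0$.
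\end{proof}

\subsection{Perverse coherent sheaves}

Fix a closed connected subgroup $\Gamma\subseteq H$. Let $Y^\gen$ be the set of generic points of irreducible $\Gamma$-stable closed subsets of $Y$. For $p\colon Y^\gen\to\bZ$ put $\bar p(x)=-\dim\bar x-p(x)$. We call $p$ a \emph{perversity} if neither $p$ nor $\bar p$ decreases under specialization. It is \emph{strict} if both increase under proper specialization.

For a complex $M$ let $M_x$ be its stalk and $\bi_x^!M=R\Gamma_{\mathfrak m_x}(M_x)$. The perverse coherent t-structure on $D^\Gamma(Y)$ is given by the conditions $M_x\in D^{\le p(x)}$ and $\bi_x^!M\in D^{\ge p(x)}$ for all $x\in Y^\gen$ \cite[Theorem 3.10]{AB}. If $\D$ is Grothendieck--Serre duality, then local duality gives
\begin{equation}\label{eq:local}
\bi_x^!M\in D^{\ge c}\iff(\D M)_x\in D^{\le-\dim\bar x-c}.
\end{equation}

\subsection{Slices}\label{sec:slices}

For convolution varieties we take $H=G(\C[z]/z^N)\rtimes\C^\times$, with $N$ so large that $G[[z]]\rtimes\C^\times$ acts through $H$. The t-structures below are compatible with increasing $N$, so they pass to the colimit over $N$. The \emph{middle perversity} $p(O_\mu)=-\lfloor\frac12\dim O_\mu\rfloor$ for $\Gamma=H$ is strict.

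Let $G_1[z^{-1}]$ be the kernel of evaluation $G[z^{-1}]\to G$ at $z=\infty$. For dominant $\mu\le\lambda$ put
\[
S_\mu=Y\cap G_1[z^{-1}]z^\mu,\qquad \tS_\mu=m^{-1}(S_\mu).
\]
We use the following standard facts (see \cite[Section 2]{KWWY}). The slice $S_\mu$ is affine, and loop rotation contracts it to $z^\mu$. Acting on it by the unipotent group $G[[z]]\cap z^\mu G_1[z^{-1}]z^{-\mu}$ gives an open neighbourhood $U_\mu$ of $z^\mu$ in $Y$ with compatible isomorphisms
\begin{equation}\label{eq:product}
U_\mu\cong\bA^{\dim O_\mu}\times S_\mu,\qquad m^{-1}(U_\mu)\cong\bA^{\dim O_\mu}\times\tS_\mu .
\end{equation}
If all $\lambda_i$ are minuscule, then $\tS_\mu\to S_\mu$ is a symplectic resolution.

\section{Invariance of tilting objects}

\begin{Theorem}\label{thm:inv}
Let $U\subseteq Y$ be an affine open subset and $\sE$ a tilting object on $X_U$. For any two morphisms of charts $f_1,f_2\colon V\to U$, the objects $f_1^*\sE$ and $f_2^*\sE$ are equivalent. In particular, for $h,h'\in H$ the translates $h_*\sE$ and $h'_*\sE$ are equivalent over $hU\cap h'U$.
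\end{Theorem}

No equivariance of $\sE$ is assumed.

\begin{proof}
Consider the groupoid
\[
R=U\times_\sY U=\{(h,u)\in H\times U: hu\in U\}
\]
with its smooth source and target maps $s,t\colon R\to U$. It is affine, being the intersection of two affine open subsets of $H\times Y$, so it is a chart. The pair $(f_1,f_2)$ factors through $R$. By Lemma \ref{lem:equiv}(1) it suffices to show that the open set $\Omega\subseteq R$ where $s^*\sE$ and $t^*\sE$ are equivalent is all of $R$.

We claim that $\Omega$ is a subgroupoid. It is clearly stable under inversion. The two objects have the same pullback along the unit section $U\to R$, so $\Omega$ contains the units by Lemma \ref{lem:equiv}(1). On the chart $R\times_UR$ of composable pairs there are three pullbacks of $\sE$, all tilting. At a point $(g',g)$ with $g,g'\in\Omega$, the first is equivalent to the second and the second to the third. By Lemma \ref{lem:equiv}(2) the first is equivalent to the third, which means that $g'g\in\Omega$.

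Now take a closed point $g\in R$ with source $u$ and target $u'$. The fiber $s^{-1}(u)$ is open in $H$, hence irreducible. It contains the open subsets $\Omega\cap s^{-1}(u)$ and $(\Omega\cap s^{-1}(u'))g$, which are nonempty because they contain the unit and $g$ respectively. So they meet, and $g=a^{-1}b$ with $a,b\in\Omega$. Thus $g\in\Omega$.
\end{proof}

\section{Gluing t-structures}\label{sec:glue}

In this section $U\subseteq Y$ is an affine open subset which meets every $H$-orbit, and $\sE$ is a tilting object on $X_U$. The translates $hU$ cover $Y$. For $\sF\in D^\Gamma(X)$ put
\[
\Phi_h(\sF)=m_*\bigl((h_*\sE)^\vee\otimes\sF|_{m^{-1}(hU)}\bigr)\in D(hU).
\]
Given a perversity $p$, define
\begin{equation}\label{eq:def}
\begin{split}
\pD^{\le0}&=\{\sF:\Phi_h(\sF)_x\in D^{\le p(x)}\text{ for all }x\in Y^\gen\},\\
\pD^{\ge0}&=\{\sF:\bi_x^!\Phi_h(\sF)\in D^{\ge p(x)}\text{ for all }x\in Y^\gen\}.
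\end{split}
\end{equation}
Here $h$ is any element with $x\in hU$. The choice does not matter, by Theorem \ref{thm:inv} and Lemma \ref{lem:equiv}(2). For a closed $\Gamma$-stable subset $Z\subseteq Y$, let $D_Z\subseteq D^\Gamma(X)$ consist of the objects supported over $Z$.

\begin{Theorem}\label{thm:glue}
The categories \eqref{eq:def} form a bounded t-structure on $D^\Gamma(X)$, whose truncation functors preserve each $D_Z$. Moreover:
\begin{enumerate}
\item If $\O_{X_U}$ is a summand of $\sE$, then $m_*$ is t-exact to the perverse coherent t-structure on $D^\Gamma(Y)$.
\item If $\Gamma$ has finitely many orbits on $Y$ and $p$ is strict, then the heart has finite length.
\end{enumerate}
\end{Theorem}

The proof occupies the rest of the section. After the first step it follows the method of \cite{AB}, arranged so that no global sheaf of algebras is needed.

\subsection{The exotic t-structure}

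\begin{Lemma}\label{lem:zero}
There is a t-structure on $D^\Gamma(X)$ for which all $\Phi_h$ are t-exact to the standard t-structure.
\end{Lemma}

\begin{proof}
Let $V_0$ be the disjoint union of finitely many translates $hU$ which cover $Y$. Let $V_\bullet$ be the \v Cech nerve of the smooth cover $V_0\to[Y/\Gamma]$. This stack has affine diagonal, so each $V_k$ is a chart. It has $k+1$ smooth morphisms to $U$, and by Theorem \ref{thm:inv} the corresponding pullbacks of $\sE$ define one and the same t-structure on $D(X_{V_k})$. The face maps are flat, so pullback along them is t-exact.

By descent, $D^\Gamma(X)$ is the limit of the $D(X_{V_k})$ along the face maps. A limit along t-exact functors has a t-structure for which the projections are t-exact, since the truncations can be taken termwise. So $\Phi_h$ is t-exact for the chosen $h$, and then for all $h$ by Theorem \ref{thm:inv}.
\end{proof}

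We denote its truncation functors by $\tau$. They preserve each $D_Z$.

\subsection{Other perversities}

\begin{Lemma}\label{lem:orth}
If $\sF\in\pD^{\le0}$ and $\sG\in\pD^{\ge1}$, then $\Hom(\sF,\sG)=0$.
\end{Lemma}

\begin{proof}
The equivariant complex $C=m_*\mathcal Hom(\sF,\sG)$ is bounded below with coherent cohomology. Suppose that its lowest nonzero cohomology sheaf is in degree $k$, and let $x$ be a generic point of the support of that sheaf. Then $x\in Y^\gen$ and $H^k(\bi_x^!C)\ne0$. With $A=\End(h_*\sE)$ we have
\[
\bi_x^!C\cong\RHom_{A_x}\bigl(\Phi_h(\sF)_x,\bi_x^!\Phi_h(\sG)\bigr)\in D^{\ge1}.
\]
So $k\ge1$, and $\Hom(\sF,\sG)=H^0([Y/\Gamma],C)=0$.
\end{proof}

\begin{Lemma}\label{lem:sub}
Let $x$ be a generic point of $Z$ and let $\sF\in D_Z$. There is a morphism $\sF_1\to\sF$ with $\sF_1\in\pD^{\le0}\cap D_Z$ which agrees with $\tau^{\le p(x)}\sF\to\sF$ over a neighbourhood of $x$.
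\end{Lemma}

\begin{proof}
Write $\sF=i_*\sG$, where $i\colon X'\to X$ is a $\Gamma$-stable closed subscheme supported on $m^{-1}(Z)$. Let $Z^\circ$ be the complement in $Z$ of the components other than $\bar x$. Let $j\colon X''\to X'$ be the schematic closure of the part of $X'$ over $Z^\circ$. The morphism $i_*j_*j^!\sG\to\sF$ is an isomorphism over a neighbourhood of $x$. Its source is supported over $\bar x$ and is bounded below with coherent cohomology.

Truncating the source in a large degree for the standard t-structure gives $\sF'\to\sF$ with $\sF'\in D_{\bar x}$, still an isomorphism near $x$. Put $\sF_1=\tau^{\le p(x)}\sF'$. It lies in $\pD^{\le0}$ because $p\ge p(x)$ on $\bar x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
We show by Noetherian induction on $Z$ that every $\sF\in D_Z$ is an extension of an object of $\pD^{\ge1}\cap D_Z$ by an object of $\pD^{\le0}\cap D_Z$. Choose a generic point $x$ of $Z$, take $\sF_1\to\sF$ as in Lemma \ref{lem:sub}, and let $\sF_2$ be the cone. Then $\bi_x^!\Phi_h(\sF_2)=\Phi_h(\sF_2)_x$ lies in degrees $>p(x)$.

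The functor $\D\Phi_h\D$ is the functor $\Phi_h$ associated to $\sE^\vee$. By \eqref{eq:local}, duality takes $\pD^{\ge1}$ to the category ${}^{\bar p-1}\!D^{\le0}$ associated to $\sE^\vee$. Apply Lemma \ref{lem:sub} to $\sE^\vee$, $\bar p-1$ and $\D\sF_2$, and dualize. This gives $\sF_2\to\sF_3$ with $\sF_3\in\pD^{\ge1}\cap D_Z$ which is an isomorphism near $x$. Its fiber is supported over a smaller closed subset, so it has the required form by induction. By the octahedral axiom so does $\sF$.

Together with Lemma \ref{lem:orth} this shows that \eqref{eq:def} is a t-structure compatible with supports. It is bounded because $p$ is bounded. Claim (1) holds because $m_*\sF|_{hU}$ is then a summand of $\Phi_h(\sF)$.

For (2), let $\sF\in D_Z$ be in the heart. Choose an orbit which is open in $Z$, with generic point $x$ and complement $Z'$. Let $p^-$ equal $p-1$ on $Z'$ and $p$ elsewhere. This is a perversity since $p$ is strict. Consider the truncation triangle for $p^-$,
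\[
\sF^-\to\sF\to\sG,\qquad\sF^-\in{}^{p^-}\!D^{\le0},\quad\sG\in{}^{p^-}\!D^{\ge1}.
\]
The stalk $\Phi_h(\sG)_x$ lies both in degrees $\le p(x)$ and in degrees $>p(x)$, so $\sG\in D_{Z'}$. Hence $\sG\in\pD^{\ge0}$, and the triangle is a short exact sequence in the heart for $p$. Objects of this heart supported over $Z'$ lie in ${}^{p^-}\!D^{\ge1}$, so $\sF^-$ has no nonzero quotient supported over $Z'$.

Now apply the dual argument to $\sF^-$, using $p+1$ on $Z'$. Up to objects supported over $Z'$, which have finite length by induction on $Z$, we may thus assume that $\sF$ has no nonzero subobject or quotient supported over $Z'$. The length of $H^{p(x)}\Phi_h(\sF)_x$ over $\O_{Y,x}$ is finite. It is additive on objects of the heart in $D_Z$, and vanishes only on those in $D_{Z'}$. So if $0\ne\sF'\subsetneq\sF$, it is smaller for both $\sF'$ and $\sF/\sF'$. Induction on this length finishes the proof.
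\end{proof}

\section{t-structures on smooth convolution varieties}\label{sec:smooth}

Suppose that every $\lambda_i$ is minuscule. Let $O_\mu$ be the closed orbit in $Y$ and write $S$, $\tS$, $U$ for $S_\mu$, $\tS_\mu$, $U_\mu$. Then $U$ meets every orbit. By \eqref{eq:product}, a tilting object on $\tS$ pulls back to one on $X_U$.

The extended affine braid group is the fundamental group of the space of $n$ unordered points in $\C^\times$. It is generated by $T_0,\dots,T_{n-1}$ and a rotation, and it acts on the set of reorderings $\un$ of $\ul$. The \emph{affine braid groupoid} is the action groupoid. Its actions on categories are understood up to isomorphism of functors.

\begin{Theorem}\label{thm:main}
The variety $\tS$ has a tilting bundle. Any such bundle defines, by \eqref{eq:def}, a bounded t-structure on $D^\Gamma(X)$ for every connected $\Gamma\subseteq H$ and every perversity.
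\begin{enumerate}
\item For $\Gamma=H$ and the middle perversity the heart has finite length. For every closed union of orbits $Z\subseteq Y$, the simple objects supported over $Z$ form a basis of the Grothendieck group of $H$-equivariant coherent sheaves on $m^{-1}(Z)$.
\item If $G$ is simply laced, the bundles can be chosen, for all reorderings $\un$, so that $m_*$ is t-exact. If in addition the derived group of $G$ is simply connected, then the affine braid groupoid acts on the categories $D^\Gamma(\Gr^\un)$, and $T_0,\dots,T_{n-1}$ act by right t-exact functors.
\end{enumerate}
\end{Theorem}

The extra assumption in (2) only affects the group that acts: every $X$ is a convolution variety for a group with simply connected derived group.

\subsection{Results on slices}

We use two known results. The first is due to Kaledin \cite[Theorems 1.4 and 1.8]{Ka}: a symplectic resolution of a normal affine variety with a contracting $\C^\times$-action has a tilting bundle.

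For simply laced $G$ the slice $S$ is the Coulomb branch of a quiver gauge theory, and its resolutions $\tS^\un\subset\Gr^\un$ are those obtained from flavor symmetry \cite{BFN1,BFN2}. The second result concerns this case.

\begin{Theorem}[{Webster \cite[Theorems A, C]{W1}, \cite[Theorems D, E, 7.2]{W2}}]\label{thm:web}
Let $G$ be simply laced. Each $\tS^\un$ has a tilting bundle $\sE_\un$ whose endomorphism algebra $A_\un$ contains an idempotent $e$ with $eA_\un e=\C[S]$. The affine braid groupoid acts on the derived categories of the $A_\un$ by wall-crossing functors. The generators act by derived tensor product with bimodules which are central over $\C[S]$.
\end{Theorem}

The summand of $\sE_\un$ cut out by $e$ has endomorphism ring $\C[S]$, so it is a line bundle. After twisting by its inverse we assume that $\O$ is a summand of $\sE_\un$.

\subsection{Extending equivalences}

Let $X$ and $X'$ correspond to two orderings of $\ul$. Both map isomorphically to $Y$ over $O_\lambda$. For a chart $V$ let $V_\reg$ be the preimage of $O_\lambda$. Its complement has codimension at least two.

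Consider the charts which admit a smooth morphism to $U$. A \emph{local equivalence} from $X$ to $X'$ is a system of $\O(V)$-linear equivalences $D(X_V)\to D(X'_V)$ for these charts, coherently compatible with smooth pullback. Using the \v Cech nerve from Lemma \ref{lem:zero}, it induces equivalences $D^\Gamma(X)\to D^\Gamma(X')$ for all $\Gamma$.

An $\O(U)$-linear equivalence $\phi\colon D(X_U)\to D(X'_U)$ localizes to a linear autoequivalence of $D(U_\reg)$. This is the tensor product with a shifted line bundle, which we denote $\sM(\phi)$.

\begin{Proposition}\label{prop:ext}
Let $\sM$ be a shifted $H$-equivariant line bundle on $O_\lambda$ whose restriction to $U_\reg$ is isomorphic to $\sM(\phi)$. Then there is a local equivalence which is $\phi$ over $U$ and $\sM\otimes-$ over $O_\lambda$. It is determined up to isomorphism by $\sM$ and the object $\phi(\sE)$, where $\sE$ is any tilting object on $X_U$.
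\end{Proposition}

\begin{proof}
Let $\sT(V)\subset D(X_V)$ consist of the summands of finite sums of copies of the pullback of $\sE$. By Theorem \ref{thm:inv} it does not depend on the smooth morphism $V\to U$. It is an ordinary additive category, and $D(X_V)=K^b(\sT(V))$ compatibly with pullback. So exact functors out of $D(X_V)$ are the same as additive functors out of $\sT(V)$. Define $\sT'(V)\subset D(X'_V)$ in the same way from the tilting object $\phi(\sE)$.

By \eqref{eq:product}, $X_U$ and $U$ have trivial canonical sheaves and $U$ is Gorenstein. Grothendieck duality gives
\begin{equation}\label{eq:cy}
\RHom_{\O(U)}\bigl(\RHom(\sE,\sE),\O(U)\bigr)\cong\RHom(\sE,\sE).
\end{equation}
Hence $\End(\sE)$ is a reflexive $\O(U)$-module. Also, $\sE$ is a shifted vector bundle over $U_\reg$, because its sheaf of derived endomorphisms there lies in degree zero. It follows that restriction to $V_\reg$ is fully faithful on $\sT(V)$, and likewise on $\sT'(V)$.

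The functor $\sM\otimes-$ carries the image of $\sT(U)$ onto that of $\sT'(U)$. Since $\sM$ is equivariant, it is defined on each $V_\reg$ compatibly with morphisms of charts, and it does the same for every $V$. We obtain compatible equivalences $\sT(V)\to\sT'(V)$, and hence a local equivalence with the stated properties. Any other one with the same $\sM$ and the same image of $\sE$ maps $\sT(V)$ to $\sT'(V)$. By full faithfulness it agrees with ours on these categories, and so everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Kaledin's theorem and Theorem \ref{thm:glue}. So does (1), since the t-structure restricts to a bounded one with finite length heart on each $D_Z$. For simply laced $G$ we use the bundles $\sE_\un$, and $m_*$ is t-exact by Theorem \ref{thm:glue}(1).

Theorem \ref{thm:web} and \eqref{eq:product} give an $\O(U)$-linear equivalence $\phi_b$ for each morphism $b$ of the groupoid. The classes $\sM(\phi_b)\in\Pic(U_\reg)\times\bZ$ are multiplicative in $b$. The restriction map $\Pic^H(O_\lambda)\to\Pic(U_\reg)$ is onto, because $\Pic(H)=0$ and $U_\reg$ is open in the smooth variety $O_\lambda$.

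The groupoid is connected. Its automorphism group is the fundamental group of a space of coloured configurations in $\C^\times$. That space is the complement of a hypersurface in an affine space of tuples of monic polynomials, so the abelianization of the group is free. We can therefore lift the $\sM(\phi_b)$ to classes $\sM_b\in\Pic^H(O_\lambda)\times\bZ$ which are still multiplicative.

Proposition \ref{prop:ext} extends each pair $(\phi_b,\sM_b)$ to a local equivalence, and its uniqueness statement shows that these compose correctly. Finally, $\Phi_h(T_i\sF)$ is the derived tensor product of $\Phi_h(\sF)$ with a bimodule central over $\O(hU)$. Such a functor preserves the stalk conditions defining $\pD^{\le0}$.
\end{proof}

\section{An obstruction on singular convolution varieties}

\begin{Theorem}\label{thm:no}
Suppose that $G$ is not of type $A_1$, $A_2$ or $G_2$. There are a triple $\ul$ and a point $y\in Y$ such that $X_V$ has no silting object, for any affine \'etale neighbourhood $V$ of $y$. For $SL_4$ and for $Sp_4\subset SL_4$ one can take $\ul=(\theta,\theta,\theta)$ with $\theta=(1,0,0,-1)$.
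\end{Theorem}

\begin{Corollary}\label{cor:no}
Take this $\ul$, any $\Gamma$ and any perversity. There is no t-structure on $D^\Gamma(X)$ admitting a $\Gamma$-equivariant perfect complex $\sP$ such that $m_*(\sP^\vee\otimes-)$ is t-exact to the perverse coherent t-structure and is conservative on quasi-coherent complexes on $X$.
\end{Corollary}

\begin{proof}
Such a $\sP$ is a generator over every affine open subset of $Y$. By Theorem \ref{thm:no} it suffices to show that $\sA=m_*(\sP^\vee\otimes\sP)$ lies in degrees $\le0$. If not, let $x$ be a generic point of the support of its top cohomology sheaf.

Choose an equivariant vector bundle on $Y$ surjecting onto the ideal of $\bar x$. Let $\sC$ be its Koszul complex, shifted so that the top cohomology $\O_{\bar x}$ is in degree $p(x)$. Then $\sC$ is perfect and lies in $\pD^{\le0}(Y)$. By adjunction $m^*\sC\otimes\sP$ lies in the nonpositive part of the t-structure on $X$. Hence $\sC\otimes\sA\in\pD^{\le0}(Y)$. But by Nakayama's lemma its stalk at $x$ has cohomology in a degree greater than $p(x)$.
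\end{proof}

We treat $Sp_4$ and $SL_4$ together, putting $r=1$ for $Sp_4$ and $r=2$ for $SL_4$. Other groups are reduced to these at the end.

\subsection{A subvariety of the fiber}

Points of $\Gr$ are lattices in $\C((z))^4$ of the same volume as the standard lattice $L_0$. For $Sp_4$ they are required to be self-dual, and we take $\la e_1,e_2\ra$ and $\la e_3,e_4\ra$ to be Lagrangian. Write $L\sim L'$ if $\dim L/(L\cap L')\le1$. Then
\[
X=\{(L_1,L_2,L_3):L_0\sim L_1\sim L_2\sim L_3\}.
\]
The only singular point of $\Gr^\theta$ is $L_0$. The map $\xi\mapsto(1+z^{-1}\xi)L_0$ identifies a neighbourhood of it with the cone $\sN$ of matrices of rank $\le1$ in the Lie algebra of $G$. The singular locus $\Sigma\subset X$ is thus the union of the three loci $L_{k-1}=L_k$, each isomorphic to $\Gr^{(\theta,\theta)}$.

Let $y$ be the lattice spanned by $z^{-1}e_1,z^{-1}e_2,ze_3,ze_4$. Its orbit has dimension $2r+4$, and $\dim\Gr^\theta=2r+2$. Since convolution maps are semismall \cite{MV},
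\begin{equation}\label{eq:dim}
\dim\bigl(\Sigma\cap m^{-1}(y)\bigr)\le r .
\end{equation}

The space $(L_0+y)/(L_0\cap y)$ has dimension four and is killed by $z$. So the points of $\Gr$ between $L_0\cap y$ and $L_0+y$ form the Grassmannian of planes, respectively Lagrangian planes, in this space. This is a smooth quadric $Q$ of dimension $r+2$. On $Q$ the relation $\sim$ is orthogonality for the quadratic form, and the points $p_0=L_0$ and $p_3=y$ are not orthogonal. Define
\[
W=\{(p_1,p_2)\in Q\times Q:p_0\perp p_1\perp p_2\perp p_3\}\subset m^{-1}(y).
\]
Let $C\subset W$ be the locus $p_1=p_2$. It is the smooth $r$-dimensional quadric $Q\cap p_0^\perp\cap p_3^\perp$.

We need coordinates near a point $(p,p)\in C$. The quadric $Q$ is homogeneous under the subgroup of $G((z))$ consisting of the block matrices
\[
\begin{pmatrix}a&z^{-1}b\\ zc&d\end{pmatrix},\qquad\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in G .
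\]
Choose $g$ in this subgroup with $gL_0=p$. Near $(p,p,y)\in X$ we can write uniquely
\[
L_1=guL_0,\qquad L_2=gu(1+z^{-1}\xi)L_0,\qquad u\in G_1[z^{-1}],\quad\xi\in\sN .
\]
This defines a morphism $\xi$ from a neighbourhood in $X$ to $\sN$.

Let $\mathfrak n\cong\C^{r+2}$ be the upper right block of the Lie algebra. The points $g(1+z^{-1}\zeta)L_0$ with $\zeta\in\mathfrak n$ form an affine chart of $Q$. If $p_1,p_2$ have coordinates $\zeta_1,\zeta_2$, then $\xi=\zeta_2-\zeta_1$. So on $W$ the morphism $\xi$ takes values in the quadric cone $N=\sN\cap\mathfrak n=\{\det=0\}$.

\begin{Lemma}\label{lem:W}
The variety $W$ is a normal complete intersection in $Q\times Q$ of dimension $2r+1$. Its singular locus is $W\cap\Sigma$, which consists of three disjoint copies of $C$. Along each of them $W$ is \'etale locally $\bA^r\times N$. The morphism $\xi$ from a neighbourhood of $(p,p)$ in $W$ to $N$ is smooth.
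\end{Lemma}

\begin{proof}
Represent the $p_i$ by isotropic vectors. The three equations of $W$ have dependent differentials exactly when
\[
ap_0+bp_2\in\C p_1\quad\text{and}\quad bp_1+cp_3\in\C p_2
\]
for some $(a,b,c)\ne0$. If $b=0$, then $p_0=p_1$ or $p_2=p_3$ in $Q$. If $b\ne0$ and $p_1\ne p_2$, then $p_0$ and $p_3$ lie on the isotropic line through $p_1$ and $p_2$, contradicting $p_0\not\perp p_3$. So $W$ is smooth of the expected dimension outside the three loci $p_{k-1}=p_k$. These are copies of $C$, and they are disjoint, again because $p_0\not\perp p_3$.

Near $p_1=p_0$, the projection to $p_1\in Q\cap p_0^\perp$ is smooth, and its target is isomorphic to $N$ near $p_0$. The locus $p_2=p_3$ is symmetric. Near $(p,p)$, use the coordinates $(\zeta_1,\xi)$. Then $W$ is cut out of $\mathfrak n\times N$ by the two equations $p_0\perp p_1$ and $p_2\perp p_3$. Along $\xi=0$ these have independent differentials in $\zeta_1$, because they cut out $C$ transversally in $Q$. So $\xi$ is smooth on $W$. Normality follows from the local description.
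\end{proof}

\subsection{Reflexive forms}

On a normal variety let $\Omega^{[k]}$ be the sheaf of $k$-forms which are regular on the smooth locus. By Lemma \ref{lem:W}, restriction of forms defines a map $\Omega^{[k]}_X\to\Omega^{[k]}_W$. The sheaf $\omega_W=\Omega_W^{[2r+1]}$ is invertible. By adjunction it is $\O(-r,-r)$, while $\omega_C=\O_C(-r)$. Hence
\begin{equation}\label{eq:adj}
\omega_W|_C\cong\omega_C^{\otimes2}.
\end{equation}

\begin{Lemma}\label{lem:res}
There is an $\O_W$-linear map $\rho'\colon\Omega_W^{[r+1]}\to\omega_C$ such that $\rho=\rho'\circ d\colon\Omega^{[r]}_W\to\omega_C$ has the following properties.
\begin{enumerate}
\item It is $\O_W$-linear and vanishes on K\"ahler forms.
\item The composition $\Omega_X^{[r]}\to\Omega_W^{[r]}\to\omega_C$ is surjective.
\item It induces the zero map $H^r(W,\Omega_W^{[r]})\to H^r(C,\omega_C)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
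Let $I$ be the ideal of $C$ in $W$. We first claim that if a K\"ahler form $\gamma$ restricts to zero on $C$, and $\beta$ is a reflexive form of complementary degree, then $\beta\wedge\gamma\in I\omega_W$. It suffices to take $\gamma=f\gamma'$ or $\gamma=df\wedge\gamma'$ with $f\in I$. The first case is clear. In the second, $\beta\wedge\gamma'$ is the contraction of a local generator $v$ of $\omega_W$ with a vector field $\partial$ on the smooth locus, and $\beta\wedge\gamma=\pm\partial(f)v$. By normality $\partial$ is a derivation of $\O_W$. In characteristic zero, derivations preserve the ideal of each component of the singular locus \cite{Se}. So $\partial(f)\in I$, proving the claim.

By the claim and \eqref{eq:adj}, the wedge product with K\"ahler $r$-forms defines
\[
\rho'\colon\Omega^{[r+1]}_W\to\mathcal Hom(\omega_C,\omega_W|_C)\cong\omega_C .
\]

(1) Let $f$ be a function and $\gamma$ a K\"ahler $r$-form. Then $df\wedge\gamma$ restricts to zero on $C$, since $\dim C=r$. By the claim, $\rho'(df\wedge\alpha)=0$ for every $\alpha\in\Omega^{[r]}_W$. So $\rho$ is linear. It kills the closed forms $df_1\wedge\dots\wedge df_r$, and hence all K\"ahler forms.

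(2) For $Sp_4$ we have $\sN=\C^4/\pm1$, with coordinates $x_i$ on $\C^4$. For $SL_4$, the points of $\sN\setminus0$ are the tensors $x\otimes w$ of a nonzero vector and a nonzero covector with $w(x)=0$, taken modulo $(x,w)\mapsto(cx,c^{-1}w)$. Put
\[
\sigma=\begin{cases}x_1dx_2-x_2dx_1&\text{if }r=1,\\
(x_1dx_2-x_2dx_1)\wedge(w_3dw_4-w_4dw_3)&\text{if }r=2.\end{cases}
\]
The first form is invariant under $\pm1$. The second is invariant and horizontal for $\C^\times$. So in both cases $\sigma$ descends to $\sN\setminus0$.

The cone $N$ is given by $x_3=x_4=0$, together with $w_1=w_2=0$ when $r=2$. On $N$ the form $\sigma$ is nonzero, has degree $r$ for scaling, and is killed by contraction with the Euler field $E$. Thus $\iota_Ed\sigma=r\sigma\ne0$, and $d\sigma|_N$ is a nonzero section of $\omega_N$ of degree $r$. The residue form on a quadric cone in $\C^{r+2}$ generates $\omega_N$ and also has degree $r$. So $d\sigma|_N$ generates $\omega_N$.

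Now $\xi^*\sigma$ is a local section of $\Omega_X^{[r]}$. Choose functions $c_1,\dots,c_r$ on $W$ restricting to local coordinates on $C$. By Lemma \ref{lem:W}, the map $(\xi,c)\colon W\to N\times\bA^r$ is \'etale at $(p,p)$. So $d(\xi^*\sigma)\wedge dc_1\wedge\dots\wedge dc_r$ generates $\omega_W$ there. This says that $\rho(\xi^*\sigma)$ generates $\omega_C$.

(3) The cone $N$ is toric, so the projective variety $W$ has toroidal singularities. For such a variety $\Omega_W^{[\bullet]}$ is the Du Bois complex, and its Hodge--de Rham spectral sequence degenerates at $E_1$ (\cite[Expos\'e V, \S4]{GNPP} and \cite{DB}). In particular $d\colon H^r(W,\Omega^{[r]}_W)\to H^r(W,\Omega_W^{[r+1]})$ is zero. The map in (3) factors through it.
\end{proof}

\subsection{Hochschild homology}

Let $\bL_X$ be the cotangent complex and $\Lambda^r\bL_X$ its derived exterior power.

\begin{Proposition}\label{prop:nonzero}
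The stalk of $R^{r+1}m_*\Lambda^r\bL_X$ at $y$ is nonzero.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:res}(2) there is an exact sequence of coherent sheaves on $X$,
\[
0\to\sK\to\Omega_X^{[r]}\to\omega_C\to0 .
\]
Since $W\subset m^{-1}(y)$, the map $(R^rm_*\Omega_X^{[r]})_y\to H^r(C,\omega_C)$ factors through $H^r(W,\Omega_W^{[r]})$. It vanishes by Lemma \ref{lem:res}(3). So $H^r(C,\omega_C)=\C$ injects into $(R^{r+1}m_*\sK)_y$.

By Lemma \ref{lem:res}(1), the natural map $\Lambda^r\bL_X\to\Omega^r_X\to\Omega_X^{[r]}$ lands in $\sK$. The cone of $\Lambda^r\bL_X\to\sK$ lies in degrees $\le0$ and has coherent cohomology supported on $\Sigma$. By \eqref{eq:dim}, $R^{r+1}m_*$ of this cone vanishes at $y$. Hence $(R^{r+1}m_*\Lambda^r\bL_X)_y$ surjects onto $(R^{r+1}m_*\sK)_y\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
First let $G=Sp_4$ or $SL_4$. The Hochschild homology of the category of perfect complexes on $X_V$ agrees with that of the scheme \cite{Ke}. In characteristic zero the latter decomposes as
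\[
HH_k(X_V)\cong\bigoplus_{q\ge0}H^{q-k}(X_V,\Lambda^q\bL_{X_V})
\]
by \cite{BF}. Proposition \ref{prop:nonzero} and \'etale base change give $HH_{-1}(X_V)\ne0$. But a silting object would identify perfect complexes on $X_V$ with perfect modules over a dg algebra in cohomological degrees $\le0$. The Hochschild complex of such an algebra also lies in degrees $\le0$, so $HH_{-1}$ would vanish.

In general, the hypothesis on $G$ means that it has a standard Levi subgroup $M$ of type $A_3$ or $B_2$. Let $\theta$, and the dominant coweight $\mu$ labelling the orbit of $y$, be as above, now viewed in the coroot lattice of $M$. Choose a central coweight $\kappa$ of $M$ such that $\theta+\kappa$ and $\mu'=\mu+3\kappa$ are dominant for $G$. Let $\ul$ consist of three copies of $\theta+\kappa$. The convolution map for $M$ and $\ul$ is isomorphic to the one just treated.

The inclusion $\Gr_M\subset\Gr_G$ embeds the slices $S_{\mu'}$ and $\tS_{\mu'}$ for $M$ as closed subvarieties of those for $G$. By \eqref{eq:product} all four are integral. Their dimension is the pairing of $3\theta-\mu$ with the sum of the positive roots. This is the same for $M$ and for $G$, since $3\theta-\mu$ is a sum of coroots of $M$. So the slices coincide.

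Near $z^{\mu'}$, both convolution maps are therefore products of the same map $\tS_{\mu'}\to S_{\mu'}$ with an affine space. By derived base change, a silting object over an \'etale neighbourhood for $G$ restricts to one over an \'etale neighbourhood in the slice. It then pulls back to one for $M$, which we have excluded.
\end{proof}

\section{Some final remarks}

\subsection{Type A}

Suppose that $X$ is smooth and that a t-structure on $D^\Gamma(X)$ admits a complex $\sP$ as in Corollary \ref{cor:no}. The proof of that corollary shows that $\sP$ is silting over $Y$, and the duality \eqref{eq:cy} then shows that it is tilting. The t-structures of \cite{CK} are defined by conservative functors which are linear over the base, and so are of this form. Like those of \cite{DK}, they are thus instances of Theorem \ref{thm:glue}. We have not compared the tilting objects on the slice which arise from \cite{CK}, \cite{DK} and Theorem \ref{thm:web}.

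\subsection{Terminalizations}

In the example for $Sp_4$, the singularities of $X$ near $m^{-1}(y)$ are products of $\C^4/\pm1$ with a smooth variety. They are $\mathbb Q$-factorial and terminal. So Kaledin's theorem does not extend from symplectic resolutions to $\mathbb Q$-factorial terminalizations of conical symplectic singularities. In this example the smooth Deligne--Mumford stack with coarse space $X$ seems a better candidate to carry an exotic t-structure.

\end{document}
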